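\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\def\rr{\mathbb R}
\def\qq{\mathbb Q}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\ve{\varepsilon}
\def\om{\omega}
\def\si{\sigma}
\def\be{\mathbf e}
\def\one{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\spn}{span}

\title[The maximum needs $n(n-3)/2$ neurons in the first layer]
{The maximum needs $n(n-3)/2$ neurons\\ in the first of two hidden layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunck et al.\ recently proved that the maximum of $n$ numbers is computed
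by a ReLU network with two hidden layers. We show that the least possible
width of the first layer, with skip connections allowed, is exactly
$n(n-3)/2$ for all $n\ge 4$. We also determine all sets of comparisons
which can serve as the first layer.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

To find the largest of $n$ numbers in a single round of comparisons, one has
to compare every pair. A \emph{neural network} is not bound by this rule.
It can test arbitrary linear inequalities, and it can add up a huge number
of wrong answers in such a way that the errors cancel. These cancellations
are far more powerful than was expected, and for the same reason exact lower
bounds are hard to come by.

In this paper we find the exact number of neurons needed in the first layer
of a network which computes the maximum with two hidden layers. The weights
are arbitrary real numbers, and the second layer can be as wide as one
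likes. The lower bound comes from a new \emph{Minkowski additive invariant}
of Dehn type, in which angles are replaced by logarithms. The matching
construction uses \emph{Koszul complexes} and the \emph{Orlik--Solomon
algebra}. Variations and open problems are collected in the last section.

\smallskip

Let $\cA$ be a finite set of nonconstant affine functions on~$\rr^n$.
Denote by $\cG(\cA)$ the linear span of all affine functions and of the
functions $|a|$, $a\in\cA$. We say that $\cA$ is a \emph{first layer} for a
function $f:\rr^n\to\rr$, if
\begin{equation}\label{eq:net}
f \, = \, g_0 \, + \, \sum_{i=1}^N c_i\,|g_i|
\qquad\text{for some $N$, some $g_i\in\cG(\cA)$ and $c_i\in\rr$.}
\end{equation}
Since $\mathrm{ReLU}(t)=t_+=(t+|t|)/2$, this says precisely that $f$ is
computed by a ReLU network with two hidden layers and skip connections,
whose first layer consists of the neurons $a_+$, $a\in\cA$.
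Forbidding skip connections costs at most $n+1$ more neurons,
see~$\S$\ref{ss:finrem-skip}.

By the theorem of Brunck, Hertrich, Rue{\ss}, Stade and
Yehudayoff~\cite{BHRSY}, the function $\max\{x_1,\ldots,x_n\}$ has a first
layer. Let $w(n)$ be the smallest size of one.

\begin{problem}[cf.~\cite{Saf,SRV,Zim}]
Determine $w(n)$.
\end{problem}

The bounds available so far are $\lfloor (n-1)^2/4\rfloor\le w(n)\le\binom n2$,
see~$\S$\ref{s:back}. Our main result improves both of them.

\begin{thm}\label{t:main}
For all $n\ge 4$, we have $w(n)=n(n-3)/2$.
\end{thm}

This is the number of diagonals of an $n$-gon, and indeed the diagonals form
an optimal first layer. We prove more. A nonzero multiple of $x_i-x_j$ is
called a \emph{comparison}.

\begin{thm}\label{t:graph}
Let $G$ be a graph on $[n]=\{1,\ldots,n\}$. The comparisons $x_i-x_j$, over
all edges $ij$ of~$G$, form a first layer for $\max\{x_1,\ldots,x_n\}$
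if and only if the complement of~$G$ has no triangles and has all degrees
at most two.
\end{thm}

\section{Brief background and the proof idea}\label{s:back}

The maximum plays a special role in the subject because every continuous
piecewise linear function on $\rr^d$ is a linear combination of maxima of
$d+1$ affine functions~\cite{WS}. One hidden layer is not enough already
for three numbers~\cite{MB}, and Hertrich et al.~\cite{HBDS} conjectured
that $\lceil\log_2 n\rceil$ hidden layers are needed for $n$ numbers.
This was disproved by Bakaev et al.~\cite{BBHSY}, who found a network with
two hidden layers for $n=5$. Such networks were then found for $n\le 12$
by computer~\cite{R+}, and for all $n$ in~\cite{BHRSY}.
Zimmermann~\cite{Zim} gave a version whose first layer consists of all
comparisons, together with $n+1$ neurons which carry the input. In our
notation, this gives $w(n)\le\binom n2$.

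In the opposite direction, the first layer must contain, for every three
variables, a function of these variables alone. Combined with Mantel's
theorem, this gives the lower bound of about $n^2/4$ quoted above.
The argument is due to Safran, Reichman and Valiant~\cite{SRV} in the setting
of approximation, and was developed by Safran~\cite{Saf} for exact
computation.\footnote{According to~\cite{Zim}, thresholds for the width of
the first layer were also studied by Lu (2026). We have not seen that work.}

To explain our approach, let $H$ be the graph of \emph{missing} comparisons.
The condition above says that every triangle in~$H$ has to be paid for by a
neuron with three inputs. We show that every \emph{claw} in~$H$ has to be
paid for as well. This is nearly enough, but not quite: a $4$-regular graph
made of $2n/3$ triangles can pass both tests, and would save $4n/3$ neurons
rather than~$n$. Such graphs are ruled out by a subtler obstruction on five
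variables. Recall that the maximum is the support function of a simplex,
and that adding support functions corresponds to Minkowski addition.
As in Dehn's solution of Hilbert's third problem, we write a sum over edges
which is additive, vanishes on all available building blocks, and does not
vanish on the simplex. Its value on the simplex turns out to be a multiple of the
\emph{binary entropy}.

For the construction we adapt the homological proof in~\cite{BHRSY}.
The use of chains of parallelepipeds, the augmentation criterion for
filling them, and the doubling map all come from that paper. What is new
here is that the induction is run on all faces of the simplex at once, with
only the allowed comparisons on each face, and that it can be started
from a single comparison in each triangle. We give a complete proof in
algebraic language.

\section{Local obstructions}\label{s:local}

\subsection{Localization}\label{ss:local-loc}
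For a nonempty $\si\subseteq[n]$, let $W_\si$ be the space of linear forms
in the variables $x_i$, $i\in\si$, whose coefficients add up to zero.
This is the dual space of $V_\si:=\rr^\si/\rr(1,\ldots,1)$. The
\emph{support} of a form is the set of indices of its nonzero coefficients.
Given $\cA$, put $\cA_\si:=\cA\cap W_\si$ and
$$
\cG_\si:=W_\si+\spn\bigl\{|a| : a\in\cA_\si\bigr\},\qquad
\cN_\si:=\spn\bigl\{g,\,|g| : g\in\cG_\si\bigr\}.
$$
These are spaces of positively homogeneous functions on~$V_\si$.
Define also
$$
M_\si(x):=\max_{i\in\si}x_i-\frac1{|\si|}\sum_{i\in\si}x_i\,.
$$

\begin{lemma}\label{l:loc}
If $\cA$ is a first layer for $\max\{x_1,\ldots,x_n\}$, then
$M_\si\in\cN_\si$ for all~$\si$.
\end{lemma}

\begin{proof}
Let $F\subseteq\rr^n$ be the subspace on which the coordinates $x_i$,
$i\in\si$, are equal. An affine function vanishes on $F$ if and only if it
lies in~$W_\si$. Take a generic point $p$ in the open subset of $F$ where
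these coordinates exceed all others. The only members of $\cA$ which vanish
at $p$ are those in~$\cA_\si$. Hence, near~$p$, each $g_i$
in~\eqref{eq:net} is the sum of an affine function and a combination of
$|a|$, $a\in\cA_\si$.

If $g_i(p)\ne0$, then $|g_i|=\pm g_i$ near~$p$, and we move this term
into~$g_0$. If $g_i(p)=0$, then by genericity $g_i$ vanishes on $F$ near~$p$,
so it agrees near $p$ with an element of~$\cG_\si$. After subtracting the
average of the $x_i$, $i\in\si$, from both sides, the same is true of~$g_0$.
Thus $M_\si$ agrees near $p$ with an element of~$\cN_\si$. Both functions
are positively homogeneous and invariant under translation by~$p$, so they
agree everywhere.
\end{proof}

For a positively homogeneous, continuous, piecewise linear function $f$,
define its \emph{tangent function} at a point $u$ by
$$
(T_uf)(x):=\lim_{\delta\to0+}\frac{f(u+\delta x)-f(u)}{\delta}\,.
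$$
Note that $T_u|g|=\sgn g(u)\cdot T_ug$ if $g(u)\neq0$, and $T_u|g|=|T_ug|$
otherwise. In particular, both $\cG_\si$ and $\cN_\si$ are closed under the
operators~$T_u$. We write $\be_i$ for the standard basis vectors.

\begin{lemma}\label{l:claw}
Suppose that $M_\si\in\cN_\si$.

$(1)$ If $|\si|=3$, then $\cA_\si$ is nonempty.

$(2)$ If $|\si|=4$, then every $i\in\si$ is in the support of some form
in~$\cA_\si$.
\end{lemma}

\begin{proof}
The maximum of three numbers is not the sum of a linear and an even function.
Indeed, its odd part $(\max+\min)/2$ equals $1/2$ at each of the three basis
vectors, and equals $1$ at their sum. If $\cA_\si=\varnothing$, then every
function in $\cN_\si$ is such a sum. This proves~(1), which goes back
to~\cite{MB}.

For~(2), let $\si=[4]$ and suppose that no form in $\cA_\si$ involves~$x_1$.
Put $D:=T_{\be_1}-T_{-\be_1}$. For $g\in\cG_\si$ we have $T_{\pm\be_1}g=g$
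and $g(-\be_1)=-g(\be_1)$. Thus $Dg=0$ and $D|g|=2\sgn g(\be_1)\cdot g$.
We conclude that $DM_\si=x_1-\max\{x_2,x_3,x_4\}$ lies in~$\cG_\si$, so it is
the sum of a linear and an even function, a contradiction.
\end{proof}

\subsection{Flag functionals}\label{ss:local-flags}
A \emph{step function} on $V_\si$ is a function, with scalar or vector
values, which depends only on the signs of finitely many nonzero forms
in~$W_\si$. We identify step functions which agree outside finitely many
hyperplanes. For example, the gradient $\nabla f$ of a function $f\in\cN_\si$
is a step function with values in~$W_\si$.

In this subsection and the next, $\si=[5]$, and we write $W=W_\si$, $V=V_\si$.
Fix an orientation of~$V$. A \emph{flag} is a chain
$\Phi=(L\subset P\subset U)$ of subspaces of $W$ of dimensions $1,2,3$.
A positively oriented basis $u_1,\ldots,u_4$ of $V$ is \emph{adapted}
to~$\Phi$ if its first one, two and three vectors span $U^\perp$, $P^\perp$
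and~$L^\perp$, respectively. For a step function $\varphi$, let
\begin{equation}\label{eq:flag}
\varphi_\Phi:=\sum_{\ve\in\{\pm1\}^4}\ve_1\ve_2\ve_3\ve_4\;
\varphi\bigl(\ve_1u_1+\delta\ve_2u_2+\delta^2\ve_3u_3+\delta^3\ve_4u_4\bigr),
\end{equation}
where $\delta>0$ is sufficiently small. For the gradient of a support
function, these are the classical \emph{Hadwiger functionals} of degree one,
see~\cite{JT}.

At the point in~\eqref{eq:flag}, a form $a$ in $W\setminus U$, $U\setminus P$,
$P\setminus L$ or $L\setminus 0$ has sign $\ve_j\sgn a(u_j)$, where
$j=1,2,3$ or~$4$, respectively. A change of the adapted basis reverses an
even number of the~$\ve_j$, so $\varphi_\Phi$ is well defined.

\begin{lemma}\label{l:flags}
Let $\varphi$ depend only on the signs of the forms in a finite set~$Y$.

$(1)$ If $\varphi_\Phi\neq0$, then $Y$ meets each of the sets $L\setminus0$,
$P\setminus L$, $U\setminus P$ and $W\setminus U$. In particular, there are
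only finitely many such flags.

$(2)$ If two of the subspaces $L,P,U$ are fixed, then the sum of
$\varphi_\Phi$ over all choices of the third is zero.
\end{lemma}

\begin{proof}
If $Y$ misses one of the four sets, then the value of $\varphi$
in~\eqref{eq:flag} does not depend on the corresponding~$\ve_j$. This
proves~(1).

In~(2), the adapted bases can be chosen so that only two consecutive vectors
$u_j,u_{j+1}$ vary, and these form a positive basis of a fixed oriented plane.
The flags correspond to the lines $\rr u_j$ in this plane. For each choice
of the other two signs, $\varphi$ induces a step function on the plane. The
sum over $\ve_j,\ve_{j+1}$ is the sum of its counterclockwise jumps across
the two rays of the line~$\rr u_j$. All the jumps around the origin add up to
zero.
\end{proof}

\subsection{The entropy invariant}\label{ss:local-entropy}
The next lemma is the key to the lower bound. It concerns a triangle $123$
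of missing comparisons, with two more missing comparisons $14$ and~$25$.

\begin{lemma}\label{l:bull}
Let $b=\beta_1x_1+\beta_2x_2+\beta_3x_3\in W$, where all $\beta_i\ne0$, and let
$$
E:=\{\,b,\ \ x_2-x_4,\ \ x_3-x_4,\ \ x_1-x_5,\ \ x_3-x_5,\ \ x_4-x_5\,\}.
$$
If every form in $\cA_{[5]}$ is a multiple of a form in~$E$, then
$M_{[5]}\notin\cN_{[5]}$.
\end{lemma}

\begin{proof}
Suppose that $b$ is in the span of some of the five comparisons in~$E$.
Then the corresponding edges connect $1$, $2$ and~$3$, and hence all five
vertices, so these comparisons span~$W$. It follows that for every proper
subspace $X\subset W$ we can choose a vector $\chi_X\in V$ such that
$$
b(\chi_X)=1\ \ \text{if $b\in X$},\qquad
a(\chi_X)=0\ \ \text{for all comparisons $a\in E\cap X$.}
$$
We take $\chi_X=\be_1/\beta_1$ for $X=W_{1234}$, and $\chi_X=\be_2/\beta_2$
for $X=W_{1235}$ and $X=W_{123}$. The other choices are arbitrary.
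For a flag $\Phi=(L\subset P\subset U)$, put $\theta_\Phi:=\chi_U-\chi_P$.
Then
\begin{equation}\label{eq:theta}
a(\theta_\Phi)=0\qquad\text{for all }a\in E\cap P.
\end{equation}
Let $\|v\|$ be the largest absolute value of a coefficient of the form~$v$,
and let $v_L$ be a form which spans~$L$. For a positively homogeneous,
continuous, piecewise linear function $f$ on~$V$, define
$$
\Lambda(f):=\sum_{\Phi}\,(\nabla f)_\Phi(\theta_\Phi)\cdot
\log\frac{|v_L(\theta_\Phi)|}{\|v_L\|}\,,
$$
where the sum is over all flags with $v_L(\theta_\Phi)\ne0$. The sum is
finite, and $\Lambda$ is linear in~$f$. We show that $\Lambda$ vanishes on
$\cN_{[5]}$ but not on $M_{[5]}$. Throughout, $\eta(t):=t\log|t|$, and
$\eta(0):=0$.

\smallskip

\noindent\emph{The value on a neuron.}
Let $g\in\cG_{[5]}$. By Lemma~\ref{l:flags}(1), $\Lambda$ vanishes on linear
forms and on their absolute values, so $\Lambda(g)=0$. To compute
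$\Lambda(|g|)$, write
$$
\nabla|g|=\sum_v m^v\,v,\qquad\text{where}\quad
m^v:=\sgn(v)\cdot\one[\nabla g=v],
$$
and $v$ runs over the nonzero values of~$\nabla g$. The step function $m^v$
depends only on the signs of $v$ and of the forms in~$E$. For every flag in
the definition of~$\Lambda$, the line $L$ contains no form from~$E$,
by~\eqref{eq:theta}. Thus $m^v_\Phi\ne0$ implies that $L=\rr v$. Therefore,
\begin{equation}\label{eq:two-sums}
\Lambda(|g|)=\sum_v\sum_{\Phi:\,L=\rr v}m^v_\Phi\;\eta\bigl(v(\theta_\Phi)\bigr)
\,-\,\sum_v\log\|v\|\sum_{\Phi:\,L=\rr v}m^v_\Phi\,\bigl(v(\chi_U)-v(\chi_P)\bigr).
\end{equation}
Here we included the flags with $v(\theta_\Phi)=0$, since they contribute
nothing. The second sum in~\eqref{eq:two-sums} vanishes by
Lemma~\ref{l:flags}(2): add the terms with $v(\chi_U)$ over~$P$, and the
terms with $v(\chi_P)$ over~$U$.

In the first sum, fix $P\subset U$. This also fixes $\theta=\theta_\Phi$.
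If some term with this $P$ and $U$ is nonzero, then by Lemma~\ref{l:flags}(1)
there is a form $a\in E\cap P$. It is unique by~\eqref{eq:theta}, since
$\theta$ does not vanish on~$P$, and only the forms $v\in P\setminus\rr a$
contribute. Choose $u_1,u_2$ as in an adapted basis, and choose
$u_4\in a^\perp\setminus P^\perp$. For each $v\in P\setminus\rr a$, choose
$u_3$ with $v(u_3)=0$ and $a(u_3)=1$. The orientation of the basis
$u_1,\ldots,u_4$ does not depend on~$v$, and we make it positive by the
choice of~$u_4$.

At the point in~\eqref{eq:flag}, the sign of $a$ is $\ve_3$, the sign of $v$
is $\ve_4\sgn v(u_4)$, and the signs of all other forms in $E$ are determined
by $\ve_1,\ve_2$. So for given $\ve_1,\ve_2$, the gradient $\nabla g$ takes
a value $v^+$ when $\ve_3=1$ and a value $v^-$ when $\ve_3=-1$. These values
do not depend on~$v$, and $v^+-v^-\in\rr a$. We obtain:
$$
m^v_\Phi=2\sgn v(u_4)\sum_{\ve_1,\ve_2}\ve_1\ve_2
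\bigl(\one[v=v^+]-\one[v=v^-]\bigr).
$$
The condition $v\in P\setminus\rr a$ and the number
$\sgn v(u_4)\cdot\eta(v(\theta))$ depend only on $v$ modulo~$\rr a$.
Thus the contributions of $v^+$ and $v^-$ cancel, and $\Lambda(|g|)=0$.

\smallskip

\noindent\emph{The value on the maximum.}
Up to a constant, $\nabla M_{[5]}$ equals $x_i$ where the $i$-th coordinate
is the largest. To find this $i$ at the point in~\eqref{eq:flag}, one takes
the indices which maximize $\ve_1u_1$, then those among them which maximize
$\ve_2u_2$, etc. If $u_j$ is constant on the current set of indices, the
terms with $\ve_j=\pm1$ cancel. In all other terms, each of the four steps
removes exactly one index. So the only flags which contribute are
$$
\Phi=\bigl(W_{ij}\subset W_{ijk}\subset W_{ijkl}\bigr),
$$
where $(i,j,k,l,m)$ is a permutation of~$[5]$. Using the basis
$\be_m,\be_l,\be_k,\be_j$, we get $(\nabla M_{[5]})_\Phi=\pm(x_i-x_j)$.
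The sign here is the sign of the permutation, times a constant which depends
only on the orientation. Since cyclic shifts of $(i,j,k)$ are even, the three
flags with given $P=W_{ijk}$ and $U=W_{ijkl}$ contribute
$$
\pm\bigl[\eta(\theta_i-\theta_j)+\eta(\theta_j-\theta_k)
+\eta(\theta_k-\theta_i)\bigr],\qquad\text{where }\theta=\chi_U-\chi_P.
$$
This is zero if two of $\theta_i,\theta_j,\theta_k$ are equal.
Otherwise, it is equal to
$$
\pm\bigl[p\log p+q\log q-(p+q)\log(p+q)\bigr]\ne0,
\qquad\text{for some }p,q>0.
$$
Every triple other than $123$ supports a comparison in~$E$, so it contributes
zero by~\eqref{eq:theta}. For $P=W_{123}$ and $U=W_{1235}$, we have
$\theta=0$. Finally, for $P=W_{123}$ and $U=W_{1234}$, we have
$(\theta_1,\theta_2,\theta_3)=(1/\beta_1,-1/\beta_2,0)$. These three numbers
are distinct, since $\beta_1+\beta_2=-\beta_3\ne0$.
Thus $\Lambda(M_{[5]})\neq0$, as desired.
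\end{proof}

\subsection{Counting the neurons}\label{ss:local-count}
The three obstructions together give the exact bound.

\begin{prop}\label{p:lower}
Suppose that $M_\si\in\cN_\si$ for all $\si\subseteq[n]$ with $|\si|\le5$.
Then $|\cA|\ge n(n-3)/2$.
\end{prop}

\begin{proof}
We may assume that $\cA$ consists of pairwise non-proportional forms
in~$W_{[n]}$. Take a counterexample with the smallest~$n$; clearly, $n\ge4$.
Let $H$ be the graph on $[n]$ whose edges are the pairs which do not support
a form in~$\cA$. Call a form \emph{long} if its support has at least three
elements. Let $d(i)$ be the degree of $i$ in~$H$, and let $k(i)$ be the number
of long forms in $\cA$ which involve~$x_i$.

The hypothesis is inherited by $[n]\setminus\{i\}$, so at least
$(n-1)(n-4)/2$ forms do not involve~$x_i$. Hence at most $n-3$ forms do.
Their number is $n-1-d(i)+k(i)$, which gives
$$
k(i)\le d(i)-2\qquad\text{for all }i.
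$$

Fix $i$, and define a graph $\Gamma$ on the set of its neighbors in~$H$ as
follows. For every long form whose support consists of $i$ and two or three
of its neighbors, join two of these neighbors by an edge. By
Lemma~\ref{l:claw}(2), $\Gamma$ has no independent set of size three. It has
$d(i)$ vertices and at most $d(i)-2$ edges, so it is disconnected. Thus it
has exactly two components, and both are complete. By the count of edges,
both are also trees, so they have at most two vertices each. We conclude
that $k(i)=d(i)-2\le2$, that every long form involving $x_i$ contributes its
own edge to~$\Gamma$, and that these edges are disjoint.

Since this holds for all~$i$, the support of every long form is a clique
in $H$ of size three or four. By Lemma~\ref{l:claw}(1), every triangle in $H$
is the support of a long form. A clique of size four would thus give
$k(i)\ge3$, which is impossible. Therefore, the long forms are in bijection
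with the triangles in~$H$, and no two triangles share an edge.

If $H$ has no triangles, then $k(i)=0$ and $d(i)=2$ for all~$i$. In this case
$|\cA|=\binom n2-n$, and $\cA$ is not a counterexample. So let $123$ be a
triangle. Then $d(1),d(2)\ge3$. Take a neighbor of $1$ and a neighbor of $2$
outside this triangle. Since no two triangles share an edge, each of them is
adjacent to only one of $1,2,3$. In particular they are distinct, and we may
call them $4$ and~$5$. The only triangle of $H$ inside $[5]$ is~$123$.
Thus Lemma~\ref{l:bull} applies, and gives $M_{[5]}\notin\cN_{[5]}$,
a contradiction.
\end{proof}

\section{Network construction}\label{s:construction}

In this section, $G$ is a graph on $[n]$ whose complement has no triangles
and has all degrees at most two. We write $\ell_{ij}:=x_i-x_j$, and let $\cA$
be the set of forms $\ell_{ij}$, where $i<j$ and $ij$ is an edge of~$G$.

\begin{prop}\label{p:upper}
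We have $M_{[n]}\in\cN_{[n]}$.
\end{prop}

The plan is to encode the maximum and the neurons as elements of one algebra,
to find an identity between these elements, and then to turn it into an
identity between functions. We assume $n\ge 3$, as the smaller cases are
trivial.

\subsection{The Orlik--Solomon algebra}\label{ss:con-os}
Take the real exterior algebra on the symbols $[v]$, where $v$ runs over the
nonzero forms in~$W_{[n]}$. Let $\partial$ be the antiderivation given by
$\partial[v]=1$. Following~\cite{OS}, let $\cO$ be the quotient by the ideal
generated by the elements $\partial([v_1]\cdots[v_k])$, for all linearly
dependent $v_1,\ldots,v_k$. The map $\partial$ descends to~$\cO$.
In $\cO$ we have $[cv]=[v]$ for $c\ne0$. Also, a monomial
$\xi=[v_1]\cdots[v_k]$ with dependent $v_i$ is zero, since
$\xi=[v_1]\,\partial\xi$.

Suppose $\xi$ is a combination of monomials of degree $\dim W_\si$ in symbols
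from~$W_\si$. Then $[v]\xi=0$ for every nonzero $v\in W_\si$.
Applying~$\partial$, we get
\begin{equation}\label{eq:top}
\xi=[v]\,\partial\xi.
\end{equation}
In particular, such $\xi$ is determined by~$\partial\xi$.

We work in $(\rr^n)^*\otimes\cO$, where $\partial$ and the multiplication act
on the second factor. For an ordered set $\si=(i_0,\ldots,i_m)$, $m\ge1$, let
$$
\om_\si:=\sum_{j=0}^m(-1)^j\,x_{i_j}\otimes\prod_{k\ne j}[\ell_{i_ji_k}],
$$
where the product is taken in the order of increasing~$k$. This element is
alternating in the order of~$\si$, and $\om_{ij}=\ell_{ij}\otimes[\ell_{ij}]$.
Expanding $\partial$ in each product, we obtain
\begin{equation}\label{eq:omega}
\partial\om_\si=-\sum_{k=0}^m(-1)^k\,\om_{\si\setminus i_k}
\qquad\text{for }m\ge2.
\end{equation}

\subsection{Chains of parallelepipeds}\label{ss:con-koszul}
Let $R_\si$ be the ring of Laurent polynomials over~$\qq$ spanned by the
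monomials $t^v$, where $v\in W_\si$ has integer coefficients. Let $K_\si$ be
the exterior algebra over $R_\si$ on the symbols $\<a\>$, $a\in\cA_\si$.
Give it the $R_\si$-linear antiderivation $d\<a\>:=t^a-1$. This is a Koszul
complex, and $K_\tau\subseteq K_\si$ for $\tau\subseteq\si$. One should think
of $t^v\<a_1\>\cdots\<a_k\>$ as the parallelepiped
$v+[0,a_1]+\ldots+[0,a_k]$.

Let $\aug$ be the homomorphism which replaces every $t^v$ by~$1$.

\begin{lemma}\label{l:fill}
Let $|\si|\ge4$, and let $z\in K_\si$ be homogeneous of positive degree.
If $dz=0$ and $\aug z=0$, then $z=dy$ for some $y\in K_\si$.
\end{lemma}

\begin{proof}
The forms on the edges of a forest in $\si$ are a part of a basis of the
integer lattice in~$W_\si$. So the elements $t^a-1$ for these edges form a
regular sequence, and their Koszul complex is exact in positive degrees.
For a spanning tree, its homology in degree zero is~$\qq$.

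If the induced graph $G[\si]$ is disconnected, then its complement contains a
spanning complete bipartite graph. Both parts must have size two, so
$G[\si]$ is a forest, and we are done.

Otherwise, choose a spanning tree of~$G[\si]$, and let $K'$ be its Koszul
complex. For every edge $a$ outside the tree, write $t^a-1=dq_a$ with
$q_a\in K'$, and put $r_a:=\<a\>-q_a$. Then $dr_a=0$, and $K_\si$ is the
tensor product of $K'$ with the exterior algebra $B$ over $\qq$ generated by
the~$r_a$. Hence $z=dy+r$ for some $r\in B$. The map $\aug$ vanishes on the
image of~$d$. It is injective on~$B$, since the elements $\aug r_a$ are
linearly independent. Thus $\aug z=0$ implies $r=0$.
\end{proof}

Define a linear map $\lambda$ on Laurent polynomials by
$\lambda(t^v):=v\otimes[v]$ for $v\ne0$, and $\lambda(1):=0$.
Define $\rho:K_\si\to(\rr^n)^*\otimes\cO$ by
$$
\rho\bigl(p\,\<a_1\>\cdots\<a_k\>\bigr):=
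\lambda\Bigl(p\prod_{i=1}^k(t^{a_i}-1)\Bigr)\,[a_1]\cdots[a_k],
\qquad p\in R_\si.
$$
The map $\partial\lambda$ sends $t^v$ to $v\otimes1$, so it vanishes on all
multiples of $(t^{a_1}-1)(t^{a_2}-1)$. By the Leibniz rule, this gives
\begin{equation}\label{eq:chain}
\partial\rho(y)=-\rho(dy)\qquad\text{for all $y$ of degree $k\ge2$.}
\end{equation}
Finally, let $S$ be the \emph{doubling map}, i.e.\ the algebra endomorphism of
$K_\si$ given by $St^v:=t^{2v}$ and $S\<a\>:=(1+t^a)\<a\>$. Directly from the
definitions, we have:
\begin{equation}\label{eq:double}
dS=Sd,\qquad \rho\, S=2\rho,\qquad
\aug(Sy)=2^k\aug y\ \ \text{for $y$ of degree $k$.}
\end{equation}
The middle identity is the Minkowski linearity of support functions.
What makes the induction below work is that $2^k\ne2$ for $k\ge2$.

\begin{lemma}\label{l:chains}
There are elements $y_\si\in K_\si$ of degree $|\si|-2$, for all ordered
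$\si\subseteq[n]$ with $|\si|\ge2$, which are alternating in the order
of~$\si$ and satisfy
\begin{equation}\label{eq:family}
\rho(y_\si)=\om_\si\,,\qquad\text{and}\qquad
dy_\si=\sum_{k}(-1)^k\,y_{\si\setminus i_k}\quad\text{if }|\si|\ge3.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\si|$. It suffices to define $y_\si$ for one order of
each set. For pairs, let
$$
y_{ij}:=\tfrac12\bigl(t^{\ell_{ij}}-t^{-\ell_{ij}}\bigr).
$$
Every triple contains an edge of~$G$, so it can be ordered as $(i,j,k)$ with
$a:=\ell_{jk}\in\cA$. Let
$$
y_{ijk}:=\tfrac12\bigl(1+t^{-a}-t^{\ell_{ij}}-t^{-\ell_{ik}}\bigr)\,\<a\>.
$$
Since $\ell_{ij}+a=\ell_{ik}$, we have $dy_{ijk}=y_{jk}-y_{ik}+y_{ij}$.
By~\eqref{eq:omega} and~\eqref{eq:top}, we then get
$$
\rho(y_{ijk})=(\om_{jk}-\om_{ik}+\om_{ij})\,[a]=[a]\,\partial\om_{ijk}=\om_{ijk}\,.
$$
Note also that $\aug y_{ijk}=0$.

Now let $m\ge4$, and suppose that~\eqref{eq:family} holds for all sets of
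size less than~$m$. For $|\si|=m$, let
$z_\si:=\sum_k(-1)^ky_{\si\setminus i_k}$. This is an element of $K_\si$ of
degree $m-2$, and $dz_\si=0$. If $m=4$, then $\aug z_\si=0$ by the note above.
If $m\ge5$, apply the operator
$$
\frac{2^{m-2}-S}{2^{m-2}-2}
$$
to all the elements $y_\tau$ constructed so far. By~\eqref{eq:double}, this
preserves~\eqref{eq:family} and makes $\aug z_\si=0$ for all $\si$ of size~$m$.

In either case, Lemma~\ref{l:fill} gives $y_\si\in K_\si$ with
$dy_\si=z_\si$.

To check the degrees, recall that $y_\tau$ has degree $|\tau|-2$. Thus
$z_\si$ has degree $m-3$ as an element of $K_\si$, while $m-2$ is the degree
of its image under~$\rho$ and of the new element~$y_\si$. Accordingly, the
exponent in the operator above must be the Koszul degree of $z_\si$:
the operator to be applied for $m\ge5$ is
$$
Q_m:=\frac{2^{m-3}-S}{2^{m-3}-2}\,.
$$
It is well defined since $m-3\ge2$, it commutes with~$d$, it satisfies
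$\rho\,Q_m=\rho$, and $\aug(Q_mz_\si)=0$, as required.

Since $y_\si$ has degree $m-2\ge2$, formulas~\eqref{eq:chain}
and~\eqref{eq:omega} give $\partial\rho(y_\si)=\partial\om_\si$.
Both $\rho(y_\si)$ and $\om_\si$ have degree $m-1=\dim W_\si$, and involve
only symbols from~$W_\si$. By~\eqref{eq:top}, they are equal.
\end{proof}

\subsection{Back to functions}\label{ss:con-functions}
Let $D:=n-1$, and fix a determinant on~$W_{[n]}$. Let $\cC$ be the space of
real step functions on~$V_{[n]}$. Let $\cC_0\subset\cC$ be the span of those
which depend only on the signs of forms in a proper subspace of~$W_{[n]}$.
The following is a form of the Varchenko--Gelfand relations~\cite{VG}.

\begin{lemma}\label{l:vg}
The formula
$$
\pi\bigl([v_1]\cdots[v_D]\bigr):=\sgn\det(v_1,\ldots,v_D)\cdot\prod_{i=1}^D\one[v_i>0]
$$
defines a linear map from the degree $D$ part of $\cO$ to $\cC/\cC_0$.
\end{lemma}

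\begin{proof}
By the Leibniz rule, the relations of degree $D$ are combinations of dependent
monomials and of elements $\partial([v_0]\cdots[v_D])$. We only need to
consider the latter, with $v_0,\ldots,v_D$ spanning~$W_{[n]}$. Modulo $\cC_0$,
the product of indicators equals $2^{-D}\prod\sgn v_i$. So we must show that
\begin{equation}\label{eq:vg}
\sum_{i}\sgn(c_i)\prod_{j\ne i}\sgn v_j\,\in\,\cC_0\,,\qquad\text{where }
c_i:=(-1)^i\det(v_0,\ldots,\widehat{v_i},\ldots,v_D).
\end{equation}
Let $I:=\{i:c_i\ne0\}$, and $s_i:=\sgn(c_iv_i)$ for $i\in I$. Since
$\sum c_iv_i=0$, the signs $s_i$ are never all equal. Therefore,
$\prod_I(s_i+1)-\prod_I(s_i-1)=0$. This expresses
$\sum_{i\in I}\prod_{j\in I\setminus i}s_j$ in terms of shorter products.
Multiplying by $\prod_{j\in I}\sgn c_j\prod_{j\notin I}\sgn v_j$
gives~\eqref{eq:vg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
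The hypothesis on $G$ is inherited by induced subgraphs. By induction, we may
assume that $M_\tau\in\cN_\tau\subseteq\cN_{[n]}$ for all nonempty
$\tau\subsetneq[n]$.

Apply $\pi$ to the identity $\om_{[n]}=\rho(y_{[n]})$ of Lemma~\ref{l:chains}.
The number $(-1)^j\det(\ell_{jk}:k\ne j)$ does not depend on~$j$. Thus,
modulo~$\cC_0$,
$$
\pi(\om_{[n]})=\pm\sum_jx_j\,\one\bigl[x_j>x_k\text{ for all }k\ne j\bigr]
=\pm\nabla M_{[n]}\,.
$$
On the other side, consider a term $y=t^v\<a_1\>\cdots\<a_{D-1}\>$
of~$y_{[n]}$. If $v,a_1,\ldots,a_{D-1}$ are dependent, then $\rho(y)=0$.
Otherwise, put $v_I:=v+\sum_{i\in I}a_i$ for $I\subseteq[D-1]$. The determinant
$\det(v_I,a_1,\ldots,a_{D-1})$ does not depend on~$I$. In a product of $D$
indicators, we can replace $-\one[a_i>0]$ by $\one[a_i<0]$ modulo~$\cC_0$.
This gives
$$
\pi\rho(y)=\pm\sum_Iv_I\,\one[v_I>0]\prod_{i\in I}\one[a_i>0]
\prod_{i\notin I}\one[a_i<0]
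=\pm\nabla\Bigl(v+\sum_i(a_i)_+\Bigr)_+\,,
$$
which is the gradient of a function in~$\cN_{[n]}$.

We conclude that for some $h\in\cN_{[n]}$, the function $f:=M_{[n]}-h$
satisfies $\nabla f=\varphi_1+\ldots+\varphi_r$, where each step function
$\varphi_i$ depends only on the signs of forms which vanish at some nonzero
vector $u_i\in V_{[n]}$.

It remains to show that $f\in\cN_{[n]}$. For this we use tangent functions,
cf.~\cite[$\S$3]{Zim}. On gradients, the operator $T_u$ replaces $\sgn v$
by the constant $\sgn v(u)$ whenever $v(u)\ne0$, and leaves the other signs
unchanged. Thus it preserves the stated property of each~$\varphi_i$, while
$T_{u_i}$ fixes every step function with the $i$-th property. Therefore,
$$
(1-T_{u_r})\cdots(1-T_{u_1})\,f=0,
$$
since the left hand side is continuous, vanishes at the origin and has zero
gradient. Expanding the product, we write $f$ as a signed sum of iterated
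tangent functions of the functions~$T_{u_i}f$. For $u\ne0$ in $V_{[n]}$, the
function $T_uM_{[n]}$ differs by a form in $W_{[n]}$ from $M_\tau$, where
$\tau\subsetneq[n]$ is the set of largest coordinates of~$u$. So
$T_uf\in\cN_{[n]}$. Since $\cN_{[n]}$ is closed under taking tangent
functions, we get $f\in\cN_{[n]}$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
The condition is sufficient by Proposition~\ref{p:upper}. Conversely,
suppose the edges of $G$ form a first layer. By Lemma~\ref{l:loc}, we have
$M_\si\in\cN_\si$ for all~$\si$. A triangle in the complement of $G$ would
contradict Lemma~\ref{l:claw}(1). A vertex with three neighbors in the
complement would contradict Lemma~\ref{l:claw}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound $w(n)\ge n(n-3)/2$ follows from Lemma~\ref{l:loc} and
Proposition~\ref{p:lower}. For the reverse inequality, apply
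Theorem~\ref{t:graph} to the complement of the $n$-cycle. This cycle has no
triangles since $n\ge4$, and its complement has $n(n-3)/2$ edges.
\end{proof}

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}\label{ss:finrem-skip}
A network without skip connections is a special case of~\eqref{eq:net}, so the
lower bound applies to it as well. For $n\ge5$, the complement of the
$n$-cycle is connected. Add to our first layer the neurons $(-a)_+$ for the
$n-1$ edges $a$ of a spanning tree, and the two neurons $(\pm x_1)_+$. All
linear forms are now available to the second layer, and $g_0$ can be passed
through that layer as $(g_0)_+-(-g_0)_+$. So in this model the optimal width
lies between $\binom n2-n$ and $\binom n2+1$, compared to the upper bound
$\binom n2+n+1$ in~\cite{Zim}. We do not know its exact value.

\subsection{}\label{ss:finrem-median}
For $n\ge8$, the answer $n(n-3)/2$ is the same for the \emph{median}, and in
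fact for the $k$-th largest coordinate, for every~$k$. Indeed, by
inclusion--exclusion this function is a linear combination of maxima over
subsets, which gives the upper bound. For the lower bound, we may assume that
$k\le n-4$, after replacing $x$ by $-x$ if necessary. Given $\si$ with
$|\si|\le5$, repeat the proof of Lemma~\ref{l:loc} at a point of $F$ where
exactly $k-1$ coordinates exceed those in~$\si$. Then apply
Proposition~\ref{p:lower}. Since all these points can be taken inside the
unit cube, the lower bound also holds for networks which are only required to
be correct on~$[0,1]^n$.

\subsection{}\label{ss:finrem-entropy}
The entropy function has appeared next to Hilbert's third problem before, in
Cathelineau's work on the homology of $\mathrm{SL}_2$ with adjoint
coefficients~\cite{Cat}. We do not use that theory, but it would be
interesting to know whether $\Lambda$ has a place in it. More generally, one
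can ask for a description of all first layers for the maximum. By
Theorem~\ref{t:graph}, a set of comparisons is a first layer as soon as this
is true for every four variables. Is there a similar Helly type statement,
with a larger constant, for arbitrary sets of forms?

\subsection{}\label{ss:finrem-second}
Our results say nothing about the width of the second layer, and we made no
attempt to keep it small. With all comparisons available, $2^{O(n\log n)}$
neurons suffice~\cite{Zim}. We expect that polynomially many never do,
whatever the first layer, but we were not able to prove this.

\end{document}
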